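\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\qedd}{\hfill$\square$}
\newenvironment{subproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\widehat{\C}}
\newcommand{\Ek}{E_{\kappa}}
\newcommand{\us}{\underline{s}}
\newcommand{\ur}{\underline{r}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\zero}{\underline{0}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
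\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}

\title[Nonlanding Dynamic Rays without Accessibility]
 {Nonlanding Dynamic Rays of Exponential Maps\\ without Accessibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ek:z\mapsto\exp(z)+\kappa$ be any exponential map whose singular
value $\kappa$ lies in the Julia set. We show that $\Ek$ has
uncountably many dynamic rays that accumulate on themselves. This
proves a conjecture of Rempe, who treated the case where $\kappa$ is
accessible from the escaping set. It follows that all dynamic rays land
if and only if there is an attracting or parabolic orbit. If every
fixed point is the landing point of a periodic ray, then the
accumulation sets can be chosen to be indecomposable continua.
\end{abstract}
\maketitle

\section{Introduction}

The escaping set
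\[ I(\Ek):=\{z\in\C:|\Ek^n(z)|\to\infty\} \]
of an exponential map $\Ek:z\mapsto\exp(z)+\kappa$ is made up of curves
called \emph{dynamic rays} \cite{SZ}. They play the role that external
rays play for polynomials, and a basic question is whether they land.
When $\Ek$ has an attracting or parabolic orbit, they all do
\cite{BDD,R2}.

Rempe \cite[Theorem 1.1]{R3} proved a partial converse: for every other
exponential map, either some ray fails to land, or some point of the
Julia set is neither on a ray nor a landing point. We show that the
first alternative always occurs. Let us say that a ray
\emph{accumulates on itself} if it is contained in its own accumulation
set.

\begin{thm}[Landing of All Rays]\label{thm:landing}
For an exponential map $\Ek$, the following conditions are equivalent.
\begin{enumerate}
\item There is an attracting or parabolic orbit.
\item All dynamic rays land in $\Ch$.
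\item No dynamic ray accumulates on itself.
\end{enumerate}
\end{thm}

This is a consequence of our main result.

\begin{thm}[Rays Accumulating on Themselves]\label{thm:main}
If $\kappa\in J(\Ek)$, then uncountably many dynamic rays of $\Ek$
accumulate on themselves.
\end{thm}

It was conjectured in the introduction of \cite{R3} that, whenever
$\kappa\in J(\Ek)$, the accumulation set of some ray contains a whole
ray. Question (5) in \cite[Section 6]{R3} asks whether at least some
ray accumulates at $\infty$. Theorem \ref{thm:main} settles both.

The closest earlier result is \cite[Theorem 1.2]{R3}. It assumes that
$\kappa$ is \emph{accessible}, that is, lies on a ray or is a landing
point, and it gives uncountably many rays whose accumulation sets are
indecomposable continua containing the ray. This extended work of
Devaney and Jarque \cite{DJ} on real parameters, and of Schleicher and
of Devaney, Jarque and Moreno Rocha \cite{DJM} on postsingularly finite
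ones; the first indecomposable continua in this family are due to
Devaney \cite{D}. The singular value $\kappa\in J(\Ek)$ is accessible
if it escapes \cite{SZ}, and also if its orbit is bounded, by a theorem
of Benini and Lyubich \cite{BL}. Later articles construct further types
of accumulation sets for particular parameters \cite{FZ,O} or study
their dimension \cite{PZ,HOP}. What remained open is the case of an
unbounded singular orbit that does not escape.

We also obtain indecomposability with no assumption on accessibility,
apart from one class of exceptions.

\begin{thm}[Indecomposable Accumulation Sets]\label{thm:indec}
Suppose that $\kappa\in J(\Ek)$, and that every fixed point of $\Ek$ is
the landing point of a periodic ray. Then, for uncountably many dynamic
rays $g$, the accumulation set of $g$ in $\Ch$ is an indecomposable
continuum that contains $g$.
\end{thm}

If $\kappa$ does not escape, then all periodic orbits but at most one
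consist of landing points of periodic rays \cite{R1}. So Theorem
\ref{thm:indec} applies, for instance, to every map with a Siegel or
Cremer orbit of period at least two. Together with
\cite[Theorem 1.2]{R3}, it leaves out only maps with a Siegel or Cremer
\emph{fixed} point, or with a repelling fixed point at which no
periodic ray lands. Maps of the last kind with nonescaping singular
value are conjectured not to exist \cite{R1}. Theorem \ref{thm:main}
applies to all of these exceptions, but we do not prove
indecomposability for them.

\subsection*{Idea of the proof}
If a ray comes very close to $\kappa$, or winds around it many times,
then its preimages make a long excursion towards $\infty$. As in
\cite{DJ,R3}, we pull back such excursions and pass to a limit. Rays
close to $\kappa$ always exist. The difficulty is that their external
addresses might be so large that there is no ray at the limiting
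address. We therefore need excursions that are longer than the size of
the address by any prescribed number of exponentials.

To find them, we approximate $\Ek$ by polynomials
$(1+z/d)^d+v$, as in \cite{BDH}. For these, a ray with a large address
is separated from the critical value by two rays with small addresses
that land together. One of the two must then make a long excursion as
well. This may happen at a potential that tends to zero as
$d\to\infty$, so that nothing survives in the limit. A planar argument
lets us replace this ray by one that reaches the excursion at a
controlled potential and still has small initial entries. The
replacement does survive. We use polynomials, rather than nearby
exponential maps, because the argument then also covers parameters in
hypothetical nonhyperbolic stable components.

\subsection*{Organization of the article}
Section \ref{sec:rays} recalls the facts on dynamic rays that we need,
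and Section \ref{sec:poly} introduces the approximating polynomials.
Section \ref{sec:pairs} constructs the separating rays, and Section
\ref{sec:excursions} proves the estimate on excursions. Theorems
\ref{thm:landing} and \ref{thm:main} are proved in Section
\ref{sec:nonlanding}, and Theorem \ref{thm:indec} in Section
\ref{sec:topology}.

\subsection*{Notation}
We write $\Ch=\C\cup\{\infty\}$ and $F(t)=\exp(t)-1$, and $\Log$ is the
principal logarithm. For $\xi\in\C$ and $Y>0$, put
\[ \|\xi\|:=\max(-\re\xi,|\im\xi|)\qquad\text{and}\qquad
   B_Y:=\{\xi:\|\xi\|\leq Y\}. \]
Thus $B_Y$ is a half-strip that extends to the right. The symbols
$\blacksquare$, $\triangle$ and $\square$ mark the end of a proof, of a
step within a proof, and of a quoted result.

\section{Dynamic Rays of Exponential Maps}\label{sec:rays}

If $\kappa$ escapes, then Theorems \ref{thm:main} and \ref{thm:indec}
are contained in \cite[Theorem 1.2]{R3}. So we fix from now on a map
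$E=\Ek$ with
\[ \kappa\in J(E)\setminus I(E). \]
An \emph{address} is a sequence $\us=s_1s_2\dots$ of integers, and
$\sigma$ denotes the shift. We write $\zero=000\dots$ and
\[ t^*_{\us}:=\sup_{j\geq0}F^{-j}(2\pi|s_{j+1}|),\qquad
   t_{\us}:=\limsup_{j\to\infty}F^{-j}(2\pi|s_{j+1}|). \]
The following is due to Schleicher and Zimmer \cite{SZ}; see
\cite[Propositions 2.1 and 3.1]{R3} for this form.

\begin{prop}[Dynamic Rays]\label{prop:rays}
For every $\us$ with $t^*_{\us}<\infty$, there is an injective curve
$g_{\us}:(t_{\us},\infty)\to I(E)$, the dynamic ray at address $\us$.
These curves are pairwise disjoint, their vertical order near $\infty$
is the lexicographic order of their addresses, and
$E(g_{\us}(t))=g_{\sigma\us}(F(t))$. There is a constant
$c=c(\kappa)\geq|\kappa|+20$ such that
\begin{equation}\label{eqn:asymp}
 |g_{\us}(t)-t-2\pi is_1|<1\qquad\text{for } t\geq 2t^*_{\us}+c.
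\end{equation}
\qedd
\end{prop}

The \emph{accumulation set} $L_{\us}$ consists of all limit points in
$\Ch$ of $g_{\us}(t)$ as $t\searrow t_{\us}$. No ray contains $\kappa$,
so there is a continuous branch $\zeta_{\us}(t)$ of
$\log(g_{\us}(t)-\kappa)$ whose imaginary part tends to $0$ as
$t\to\infty$. It satisfies
\begin{equation}\label{eqn:pullback}
 g_{m\us}(t)=\zeta_{\us}(F(t))+2\pi im\qquad(m\in\Z).
\end{equation}

\subsection*{Continuity in the address}
For $\tau>0$, let $\XX(\tau,p)$ be the set of addresses with
$2\pi|s_{j+1}|\leq F^j(\tau/2)$ for all $j\geq p$. Increasing $p$ only
enlarges this set, so we always take $p$ so large that
$F^j(\tau)\geq 2F^j(\tau/2)+c$ for $j\geq p$. Then \eqref{eqn:asymp}
applies to all points
\begin{equation}\label{eqn:far}
 w_j=g_{\sigma^j\us}(F^j(t)),\qquad
 \us\in\XX(\tau,p),\quad t\geq\tau,\quad j\geq p.
\end{equation}
In particular $\re(w_j-\kappa)\geq19$, and
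$w_j=\lambda_{s_{j+1}}(w_{j+1})$, where
$\lambda_m(w):=\Log(w-\kappa)+2\pi im$. The maps $\lambda_m$ contract
distances by a factor of at least $10$ on the half plane
$H:=\{\re(w-\kappa)>10\}$. The next lemma is a variant of
\cite[Lemma 3.2]{R3}.

\begin{lem}[Convergence of Addresses]\label{lem:cont}
If $\us^n\in\XX(\tau,p)$ converges entrywise to $\us$, then
$g_{\us^n}\to g_{\us}$ uniformly on $[\tau,\infty)$.
\end{lem}
\begin{proof}
Suppose that $\us^n$ and $\us$ share their first $q+1$ entries, where
$q\geq p$. The corresponding points $w_q$ differ by less than $2$, so
the points $w_p$ differ by less than $2\cdot10^{p-q}$. Each curve
$g_{\sigma^j\us}([F^j(\tau),\infty))$ has positive distance from
$\kappa$. Hence uniform convergence is preserved under the remaining
$p$ applications of \eqref{eqn:pullback}.
\end{proof}

\section{Polynomial Approximation}\label{sec:poly}

We consider the polynomials
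\[ P(z)=(1+z/d)^d+v,\qquad d\geq3,\quad|v-\kappa|\leq1, \]
and write $P\to E$ when $d\to\infty$ and $v\to\kappa$. The only
critical value of $P$ is $v$. Put
\[ \Lambda(\xi):=d(e^{\xi/d}-1),\qquad \ell(z):=d\Log(1+z/d),\qquad
   Q(t):=(1+t/d)^d-1. \]
Then $P(\Lambda(\xi))=e^\xi+v$. As $d\to\infty$, the maps $\Lambda$ and
$\ell$ tend to the identity and $Q$ tends to $F$ from below. We have
$|\Lambda(\xi)|\geq\re\xi$, and
\begin{equation}\label{eqn:Lambda}
 |\Lambda(\xi)|\geq\tfrac2\pi\dist(\im\xi,2\pi d\Z)
 \qquad\text{if }\re\xi\geq0.
\end{equation}

\subsection*{External rays and their levels}
Let $R_a$ be the external ray of $P$ that tends to $\infty$ in the
direction $e^{2\pi ia}$. We only use polynomials for which $v$ is not
on a ray of rational angle, so all these rays are unbroken and land.
The \emph{potential} of a point is the value of the Green's function
there. A \emph{tail} is the closed piece of a rational ray between one
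of its points and $\infty$.

On angles, $\sigma$ denotes multiplication by $d$. We write $a_j$ for
the representative of $\sigma^ja$ in $[-1/2,1/2)$. The \emph{address}
of $a$, or of a point of $R_a$, is the sequence of integers
$s_j:=da_{j-1}-a_j$. The \emph{height} of $a$ is $\hgt(a):=d|a_0|$.
Thus $|s_j|\leq\hgt(a_{j-1})+1/2$.

On a rational ray $R_a$, let $\zeta(z)$ be the branch of $\log(z-v)$
whose imaginary part tends to $2\pi a_0$ at $\infty$. Then
\begin{equation}\label{eqn:polypullback}
 z=\Lambda\bigl(\zeta(P(z))+2\pi is_1\bigr).
\end{equation}
The \emph{level} of a tail, or of a ray, is the supremum of $\|\zeta\|$
over it. A \emph{lift} of a curve is a lift under
$\xi\mapsto e^\xi+v$. So the lifts of a tail $T$ are the curves
$\zeta(T)+2\pi im$.

\begin{lem}[Convergence of Rays]\label{lem:conv}
There is $t_0>|\kappa|+3$, depending only on $\kappa$, with the
following properties.
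\begin{enumerate}
\item A tail $T_0$ of $R_0$ has a parametrization
 $h:[t_0,\infty)\to T_0$ with $|h(t)-t|\leq1$ and $P(h(t))=h(Q(t))$.
\item Pull back $h$ to parametrize the ray with an eventually zero
 address $\us$ by $h_{\us}:(0,\infty)\to\C$, so that
 $P\circ h_{\us}=h_{\sigma\us}\circ Q$. For fixed $\us$, we have
 $h_{\us}\to g_{\us}$ and $\zeta\circ h_{\us}\to\zeta_{\us}$ locally
 uniformly as $P\to E$. Moreover, $h_{\us}(t)\to\infty$ as
 $t\to\infty$, uniformly for large $d$.
\end{enumerate}
\end{lem}
\begin{proof}
The branch $G(w):=\Lambda(\Log(w-v))$ of $P^{-1}$ satisfies
$G(Q(t)+1+v)=t$ and $|G'(w)|=|w-v|^{1/d-1}$. Choose $t_0\geq c$ so
large that $|G'|\leq1/(|\kappa|+3)$ within distance $|\kappa|+2$ of
$[t_0,\infty)$. For $t\geq t_0$, the map $G$ then sends the closed unit
disk about $Q(t)$ into the one about $t$, and is a uniform contraction.
Hence $h(t):=\lim G^n(Q^n(t))$ exists and has the two properties in
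(1). It is continuous, and it is injective because distinct orbits of
$Q$ move apart. For large $t$, the external angle $\vartheta(t)$ of
$h(t)$ tends to $0$ and satisfies $\vartheta(Q(t))=d\vartheta(t)$, so
it vanishes. By invariance, $h$ parametrizes a tail of $R_0$.

As $P\to E$, the point $h(t)$ tends to the unique point whose orbit
under $E$ stays within distance $1$ of $(F^n(t))$. This point is
$g_{\zero}(t)$, and the convergence is locally uniform.

We prove (2) by induction on the number of pullbacks, together with the
statement that $|\arg h_{\us}(t)|\leq1/2$ for large $t$ and $d$. This
statement implies that $\zeta$ is the principal branch on the far part
of the ray. Since $g_{\us}$ omits $\kappa$, convergence of $h_{\us}$
therefore implies convergence of $\zeta\circ h_{\us}$. By
\eqref{eqn:pullback} and \eqref{eqn:polypullback}, it then implies
convergence of $h_{m\us}$. Finally, $h_{m\us}(t)=\Lambda(\xi)$, where
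$\im\xi$ is bounded and $\re\xi\to\infty$ as $t\to\infty$, uniformly in
$P$. The remaining assertions follow from $|\Lambda(\xi)|\geq\re\xi$
and $\Lambda(\xi)=\int_0^\xi e^{x/d}\,dx$.
\end{proof}

Let $D$ be the closed disk of radius $R:=t_0+|\kappa|+3$ about $v$. The
tail $T_0$ begins in the interior of $D$ and lies in the half plane
$\re(z-v)>1$. Since $|P(z)|\leq e^{|z|}+|\kappa|+1$, there is a
constant $C\geq10$, depending only on $\kappa$, such that
\begin{equation}\label{eqn:growth}
 |P^j(z)|+1\leq F^j(C)\qquad\text{for } z\in D\text{ and }j\geq0.
\end{equation}

\begin{lem}[Winding outside $D$]\label{lem:outside}
On any subarc of a rational ray that lies outside $D$, we have
$\re\zeta>0$, and $\im\zeta$ varies by at most $3\pi$.
\end{lem}
\begin{proof}
Such an arc is contained in $T_0$ or disjoint from it. The lifts of
$T_0$ cross the half plane $\re\xi>\log R$ and lie in the strips
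$|\im\xi-2\pi m|<\pi/2$. A lift of the arc either lies on one of them
or stays between two consecutive ones.
\end{proof}

In particular, suppose that a tail ends at a point where
$\|\zeta\|=Y>4\pi$. Then the tail meets $D$, and its point of least
potential in $D$ satisfies $\|\zeta\|\geq Y-3\pi$.

\section{Ray Pairs with Small Addresses}\label{sec:pairs}

In this section, an integer $k\geq1$ is fixed. A \emph{pair} is a set
of two distinct rational angles. It is a \emph{ray pair} if the two
rays have the same landing point. In that case the rays and their
landing point cut the plane into two sectors.

\begin{defn}[Admissible Polynomials]
We call $P$ \emph{admissible} in each of the following cases.
\begin{enumerate}
\item[(I)] The critical value escapes, and its external angle has a
 dense orbit.
\item[(II)] The parameter $v$ is in the interior of the connectedness
 locus, and $P$ has no attracting orbit of period at most $k$.
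\end{enumerate}
\end{defn}

\begin{lem}[Admissible Approximation]\label{lem:admissible}
There is a sequence of admissible polynomials with $P\to E$.
\end{lem}
\begin{proof}
There are parameters $\kappa'$, equal or arbitrarily close to $\kappa$,
for which all periodic orbits are repelling. Indeed, $E$ has no
attracting orbit. If it has an indifferent one, then $\kappa$ is in the
bifurcation locus, where postsingularly finite parameters are dense
(see \cite[Section 2]{RS}).

An attracting orbit of $P$ contains a point with $|1+z/d|<1$, and hence
a point within distance $1$ of $v$. So a limit of such orbits of period
at most $k$, as $d\to\infty$ and $v\to\kappa'$, would be a nonrepelling
orbit of $E_{\kappa'}$. Hence there are none for large $d$ and $v$ near
$\kappa'$. Parameters of type (I) are dense in the complement of the
connectedness locus, and the lemma follows.
\end{proof}

A polynomial of type (II) is either hyperbolic, or all its periodic
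orbits are repelling and $v$ has an infinite orbit. For the second
case, we use Kiwi's results on fibers (\cite[Chapter 3]{K1} and
\cite{K2}; see also \cite{BCO}).

\begin{prop}[Kiwi]\label{prop:kiwi}
Consider a polynomial with connected Julia set, all of whose periodic
orbits are repelling. Then the impression of every rational angle is a
single point. Furthermore, fibers of points with infinite orbits are
wandering: any two distinct points of an infinite orbit in the Julia
set are separated by a ray pair. \qedd
\end{prop}

For the rest of the section, $P$ is admissible. Note that $v$ is not
the landing point of a rational ray.

\begin{lem}[An Angle for the Critical Value]\label{lem:angle}
There is an irrational angle $\theta$ such that no ray pair separates
$R_\theta$ from $v$. In case \textup{(II)}, the following also hold.
\begin{enumerate}
\item For $1\leq b\leq k$, some ray pair separates $\theta$ from
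 $\theta_b$.
\item A pair that is a limit of ray pairs is a ray pair.
\end{enumerate}
\end{lem}
\begin{proof}
In case (I), let $\theta$ be the external angle of $v$.

If $P$ is hyperbolic, let $\theta$ be an irrational angle whose ray
lands on the boundary of the Fatou component containing $v$. The
components containing $v$ and $P^b(v)$ are periodic and distinct. So a
ray pair separates them, by the theorem of Goldberg and Milnor
\cite{GM} that the fixed rays of an iterate separate its attracting
fixed points.

In the remaining case, let $\theta$ be an angle whose impression
contains $v$. By Proposition \ref{prop:kiwi}, $\theta$ is irrational,
and a ray pair separates $v$ from $P^b(v)$.

In both subcases of (II), each ray pair has $R_{\theta_j}$ and $P^j(v)$
in the same sector, for all $j\geq0$. This gives the first assertion
and (1). Also, in both subcases the impressions of rational angles are
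points. Given a convergent sequence of ray pairs, every limit of their
landing points lies in the impressions of both limit angles. This
gives (2).
\end{proof}

\subsection*{Itineraries}
The $d$ preimages of $\theta$ cut the circle into open arcs $I_m$ of
length $1/d$. Angles in the same arc have heights that differ by at
most $1$. The \emph{itinerary} of an angle lists the arcs that its
orbit visits. It is defined for rational angles and for all $\theta_j$.
Let $u_1u_2\dots$ be the itinerary of $\theta$, so that
$\theta_{j-1}\in I_{u_j}$. In case (I), the Julia set is a Cantor set
whose points are determined by their itineraries, and a pair is a ray
pair exactly when its two itineraries agree (see \cite[Chapter 2]{K1}).

Let $\phi_m:(\R/\Z)\setminus\{\theta\}\to I_m$ be the inverse branch of
$\sigma$. It preserves cyclic order. The sector of a ray pair that
does not contain $v$ has $d$ univalent preimages. By Lemma
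\ref{lem:angle}, it follows that every $\phi_m$ takes ray pairs to ray
pairs. Every ray pair arises in this way, because its landing point is
not critical. In particular, both of its angles lie in the same arc.

Let $\PP_b$ be the set of pairs that separate $\theta$ from $\theta_b$,
and put $\Phi_t:=\phi_{u_1}\circ\dots\circ\phi_{u_t}$. Suppose that the
itinerary of an angle $x$ first differs from that of $\theta$ in
position $t$. Then
\begin{equation}\label{eqn:separate}
 \text{every pair in $\Phi_t(\PP_t)$ separates $\theta$ from $x$.}
\end{equation}
Indeed, $\phi_{u_t}$ takes a pair in $\PP_t$ to one that separates
$\theta_{t-1}$ from the complement of $I_{u_t}$, and hence from
$x_{t-1}$. The remaining branches preserve this separation.

As in the theory of internal addresses \cite{LS}, we consider the first
position $\rho(b)$ at which the itineraries of $\theta$ and $\theta_b$
differ:
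\[ \rho(b):=\min\{j\geq1:u_j\neq u_{j+b}\}. \]

\begin{lem}[First Differences]\label{lem:rho}
If $1\leq b\leq k$, then $\rho(b)<\infty$ and $\rho(\rho(b))\leq b$.
\end{lem}
\begin{proof}
In case (I), $\rho(b)$ is finite because the orbit of $\theta$ is
dense. In case (II), suppose that $\rho(b)=\infty$, and take a ray pair
in $\PP_b$. One of its angles lies between $\theta$ and $\theta_b$ in
$I_{u_1}$, so both lie in $I_{u_1}$, and the image pair separates
$\theta_1$ from $\theta_{b+1}$. By induction, the pair has the
itinerary of $\theta$. Hence so does some periodic angle $a$, with
$\sigma^pa=a$ for a multiple $p$ of $b$. The map $\sigma^p$ preserves
the cyclic order of the angles with this itinerary. So the sequence
$(\theta_{jp})$ is monotone in the circle cut at $a$, and converges to
a fixed point of $\sigma^p$. As $\sigma$ is expanding, the sequence is
eventually constant. But $\theta$ is irrational, a contradiction.

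Now let $t=\rho(b)$, and suppose that $\rho(t)>b$. Then the word
$u_1\dots u_{t+b}$ equals both
\[ (u_1\dots u_t)(u_1\dots u_b)\qquad\text{and}\qquad
   (u_1\dots u_b)(u_1\dots u_{t-1})u_{t+b}. \]
Counting the occurrences of each symbol gives $u_{t+b}=u_t$, which
contradicts the definition of $t$.
\end{proof}

\begin{lem}[Periodic Ray Pairs]\label{lem:periodic}
Let $1\leq b\leq k$, and suppose that
$\Phi=\phi_{m_1}\circ\dots\circ\phi_{m_p}$ maps $\PP_b$ into itself.
Then $\PP_b$ contains a ray pair of periodic angles whose itinerary is
the periodic repetition of $m_1\dots m_p$.
\end{lem}
\begin{proof}
The points $\theta$ and $\theta_b$ cut the circle into two arcs. On
rational angles, $\Phi$ either preserves or exchanges these arcs. So
$\Phi^2$ maps each of them into itself, preserving its linear order.
Hence, for $\Pi\in\PP_b$, the two angles of $\Phi^{2n}(\Pi)$ converge
monotonically. The limits are fixed by $\sigma^{2p}$. They are
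therefore rational, so they form a pair in $\PP_b$, and they have the
stated itinerary. In case (I), this pair is a ray pair. In case (II),
we start with a ray pair $\Pi$ and apply Lemma \ref{lem:angle}.
\end{proof}

Our next step adapts to polynomials the way in which rays landing
together are used to bound exponential parameters in \cite{R2,RS}.

\begin{lem}[Bound on Heights]\label{lem:heights}
We have $\hgt(\theta_{j-1})\leq F^j(C)$ for $1\leq j\leq k$.
\end{lem}
\begin{proof}
Suppose that the bound first fails for $j=l$. Then $u_l$ differs from
$u_1,\dots,u_{l-1}$. So $\theta$ is not in the image of
$\phi_{u_{j+1}}\circ\dots\circ\phi_{u_l}$ for $1\leq j<l$. Hence
$\Phi_l$ is a homeomorphism from $(\R/\Z)\setminus\{\theta\}$ onto an
open arc $\Sigma$, which consists of the angles whose itineraries begin
with $u_1\dots u_l$. We have $\theta\in\Sigma$. Also $0\notin\Sigma$,
because $0\notin I_{u_l}$.

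By Lemma \ref{lem:rho}, there is a least $q\geq1$ with
$\theta_{ql}\notin\Sigma$. For $1\leq j\leq q$, we have
$\Phi_l(\theta_{jl})=\theta_{(j-1)l}$, and the pairs in
$\Phi_l(\PP_{jl})$ separate $\theta_{(j-1)l}$ from the complement of
$\Sigma$. Taking $j=1$ shows that $\Phi_l(\PP_l)\subset\PP_{ql}$.
Taking $j=q$ shows that the pairs in $\Phi_l(\PP_{ql})$ separate
$\theta_{(q-1)l}$ from $\theta_{ql}$. Applying $\Phi_l^{q-1}$, we
obtain $\Phi_l^{q+1}(\PP_l)\subset\PP_l$.

Let $\Pi\in\PP_l$ be the ray pair given by Lemma \ref{lem:periodic}.
Then $\Phi_l(\Pi)$ is a ray pair whose itinerary repeats
$u_1\dots u_l$. It separates $\theta$ from $0$, and thus $v$ from
$T_0$. So one of its rays meets $D$.

Among the finitely many rays in the forward orbit of this pair, take a
point $z\in D$ of largest potential, say $z\in R_a$. There is
$0\leq j<l$ with $a_j\in I_{u_l}$, so $\hgt(a_j)>F^l(C)-1$. The tail
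ending at $P^{j+1}(z)$ avoids $D$. By Lemma \ref{lem:outside} and
\eqref{eqn:polypullback}, we have $P^j(z)=\Lambda(\xi)$ with
$\re\xi>0$ and $|\im\xi-2\pi da_j|\leq3\pi$. Now \eqref{eqn:Lambda}
gives
\[ |P^j(z)|\geq4\hgt(a_j)-6>F^l(C), \]
which contradicts \eqref{eqn:growth}.
\end{proof}

\begin{prop}[Separation by Small Ray Pairs]\label{prop:pairs}
Put $N:=F^k(C)+1$. Let $a$ be a rational angle with $\hgt(a_j)>N$ for
some $0\leq j<k$. Then $R_a$ is separated from $v$ by a ray pair such
that every angle in its forward orbit is nonzero and has height at
most $N$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:heights}, the itineraries of $a$ and $\theta$ first
differ in some position $l\leq k$. Put $b_0:=l$ and
$b_{i+1}:=\rho(b_i)$. By \eqref{eqn:separate},
$\Phi_{b_{i+1}}(\PP_{b_{i+1}})\subset\PP_{b_i}$. By the definition of
$\rho$, each of the symbols $u_1,\dots,u_{\rho(b)}$ occurs among
$u_1,\dots,u_b$. So all maps $\Phi_{b_i}$ involve only the symbols
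$u_1,\dots,u_l$.

By Lemma \ref{lem:rho}, the sequence $(b_{2i})$ is nonincreasing.
Choose $i$ with $b_{2i+2}=b_{2i}$. Then
$\Phi_{b_{2i+1}}\circ\Phi_{b_{2i}}$ maps $\PP_{b_{2i}}$ into itself,
and Lemma \ref{lem:periodic} gives a periodic ray pair
$\Pi\in\PP_{b_{2i}}$. By \eqref{eqn:separate}, the ray pair
\[ \Phi_{b_0}\circ\Phi_{b_1}\circ\dots\circ\Phi_{b_{2i}}(\Pi) \]
separates $\theta$ from $a$. Its orbit stays in
$I_{u_1}\cup\dots\cup I_{u_l}$, where all heights are at most $N$.

It remains to see that $0$ is not part of a periodic ray pair
$\{0,x\}$. Otherwise all rays $R_{x_j}$ land at the same fixed point as
$R_0$. The map $\sigma$ permutes these angles, preserves their cyclic
order and fixes $0$, so it fixes $x$. But distinct fixed angles have
distance at least $1/(d-1)$, and cannot lie in the same arc $I_m$.
\end{proof}

\section{Rays with Long Excursions}\label{sec:excursions}

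We can now prove the estimate on which everything else rests.

\begin{thm}[Long Excursions]\label{thm:excursions}
Let $k\geq1$. For every sufficiently large $M$, there are an eventually
zero address $\us$ and $t>0$ such that
\[ t^*_{\us}\leq F^{-k}(M)\qquad\text{and}\qquad
   \|\zeta_{\us}(t)\|\geq M. \]
\end{thm}

We need one planar lemma. It says that a ray of high level forces two
branches of the logarithm to nearly agree.

\begin{lem}[Matching Logarithms]\label{lem:match}
Let $T$, $T'$ and $\gamma$ be tails of a polynomial $P$, where the
angle of $T$ differs from the other two. Let $\beta$ be a path in
$\C\setminus\{v\}$ from the end of $T$ to the end $z$ of $T'$. Assume
that $T$ followed by $\beta$ does not meet $T'\cup\gamma$ before its
final moment. Let $A$ be the lift of this path that begins with
$\zeta(T)$.

If $A\subset B_Y$ and the level of $\gamma$ exceeds $5Y+2\pi$, then $A$
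ends at $\zeta(z)+2\pi im$ with $|m|\leq1$.
\end{lem}
\begin{proof}
Let $a,a'\in[-1/2,1/2)$ be the angles of $T$ and $T'$, and let
$A^\circ$ be $A$ without its endpoint. Suppose that $A^\circ$ meets
$A^\circ+2\pi ij$ for some integer $j\neq0$. Then $2\pi|j|\leq2Y$. The
union of the two curves lies in $B_{3Y}$ and contains an arc that tends
to $+\infty$ at both ends, with asymptotic imaginary parts $2\pi a$ and
$2\pi(a+j)$. Some lift of $\gamma$ begins between these ends. It cannot
cross the arc, so it lies in $B_{3Y}$. This lift is a translate of
$\zeta(\gamma)$ by at most $2Y+2\pi$. Hence $\gamma$ has level at most
$5Y+2\pi$, a contradiction.

Now write the endpoint of $A$ as $\zeta(z)+2\pi im$. By what we have
just shown, and because $A^\circ$ avoids all lifts of $T'$, the curve
$A\cup(\zeta(T')+2\pi im)$ is disjoint from its translate by $2\pi i$.
Its two ends have asymptotic imaginary parts $2\pi a$ and
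$2\pi(a'+m)$. If these differed by more than $2\pi$, then the ends of
the curve and of its translate would alternate, and the two would
intersect. So $|a'+m-a|\leq1$, and therefore $|m|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excursions}]
Let $N=F^k(C)+1$. For every large $M$, we will find an eventually zero
address $\us$ and $t>0$ such that $\|\zeta_{\us}(t)\|\geq M/20$ and
\begin{equation}\label{eqn:entries}
 |s_j|\leq N+2\quad(j\leq k),\qquad
 2\pi|s_j|\leq M+F^{j-1}(C)\quad(j>k).
\end{equation}
Since $F^{-1}$ is subadditive, \eqref{eqn:entries} implies that
$t^*_{\us}\leq F^{-k}(M)+C$ for large $M$. The theorem then follows on
replacing $M$ by $20M$ and $k$ by $k+1$.

Fix $M$, large in terms of $N$ and $R$. Because $\kappa\in J(E)$, the
iterated preimages of a point of $g_{\zero}$ accumulate at $\kappa$. So
some ray of $E$ with an eventually zero address contains a point at
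distance less than $e^{-M}$ from $\kappa$. By Lemma \ref{lem:conv},
there is an integer $n$ such that every $P$ close to $E$ has a tail of
level greater than $M$ that is mapped into $T_0$ by $P^n$. It is
essential that $n$ does not depend on $P$. From now on $P$ is
admissible, and is close to $E$ in terms of $k$, $M$ and $n$.

On this tail and its forward images, take a point of largest potential
at which $\|\zeta\|\geq M$. Let $\gamma$ be the tail ending there, and
define
\[ \RR_0:=T_0\cup\bigcup_{j\geq0}P^j(\gamma),\qquad
   \RR_j:=P^{-j}(\RR_0). \]
The $\RR_j$ form an increasing sequence of finite unions of tails, all
with eventually zero addresses. The level of $\gamma$ is exactly $M$,
and $\|\zeta\|\leq M$ on $\RR_0$.

\begin{claim}
There is $z\in D\cap\RR_k$ with $\|\zeta(z)\|\geq M/10-7\pi$ whose
address satisfies $|s_j|\leq N+2$ for $j\leq k$.
\end{claim}
\begin{subproof}
Let $a$ be the angle of $\gamma$. If $\hgt(a_j)\leq N$ for all $j<k$,
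then the point of least potential in $\gamma\cap D$ will do, by Lemma
\ref{lem:outside}. Otherwise, let $\Pi$ be the ray pair from
Proposition \ref{prop:pairs}, which separates $\gamma$ from $v$.

One of the rays of $\Pi$ has level greater than $M/10$. For if not,
then the curve formed by the two rays and their landing point has a
lift in $B_{3M/10}$. The sector containing $\gamma$ omits $v$, so it
lifts to one side of this lifted curve. Since $\exp$ is injective on
that side, it is the side contained in $B_{3M/10}$. Thus a lift of
$\gamma$ lies in $B_{3M/10}$, and the level of $\gamma$ is at most
$6M/10+\pi<M$, which is false.

On the finitely many rays in the forward orbit of $\Pi$, take a point
of largest potential at which $\|\zeta\|\geq M/10$. On the tail ending
there, let $y$ be the point of least potential in $D$. Let $\eta$ be
the tail ending at $y$. Then $\|\zeta(y)\|\geq M/10-3\pi$, and $\eta$
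and all its forward images have level at most $M/10$. None of them
meets $\RR_k$, since their angles never map to $0$. The entries $s'_j$
of the address of $\eta$ satisfy $|s'_j|\leq N+1$.

Starting at $\zeta(y)$, follow the set
$\{\xi:\|\xi\|=\|\zeta(y)\|,\ \re\xi\leq\log R\}$ to the line
$\re\xi=\log R$. Then follow this line towards the real axis, for a
distance of at most $2\pi$, until a lift of $T_0$ is reached. Along the
way, we have $M/10-5\pi\leq\|\xi\|\leq M/10$. The projection of this
path lies in $D$ and ends on $T_0\subset\RR_k$. Let $\beta$ be its
initial part, up to the first point $z$ in $\RR_k$, and let
$T'\subset\RR_k$ be the tail ending at $z$. Lemma \ref{lem:match}, with
$T=\eta$ and $Y=M/10$, shows that $\|\zeta(z)\|\geq M/10-7\pi$.

Now let $1\leq j\leq k$. Before its final moment, the path $P^j(\beta)$
avoids $\RR_{k-j}$, which contains both $\gamma$ and $P^j(T')$. The
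continuation of $\zeta$ from $P^j(\eta)$ along this path is
\[ \ell(P^{j-1}(w))-2\pi i\nu\qquad(w\in\beta), \]
where $\nu\equiv s_j'\pmod d$ by \eqref{eqn:polypullback}. By
\eqref{eqn:growth}, we have $|\ell\circ P^{j-1}|\leq N$ on $D$. So the
continuation stays in $B_Y$ for $Y=M/10+2N$. As $M>5Y+2\pi$, Lemma
\ref{lem:match} applies to $P^j(\eta)$, $P^j(T')$ and $\gamma$. It
gives
\[ \ell(P^{j-1}(z))-2\pi i\nu=\zeta(P^j(z))+2\pi im,\qquad|m|\leq1. \]
By \eqref{eqn:polypullback} again, $s_j\equiv s'_j+m\pmod d$. Since
$|s_j|\leq(d+1)/2$ and $d$ is large, this is an equality. Hence
$|s_j|\leq N+2$.
\end{subproof}

We have $P^{n+k}(z)\in T_0$, so $s_j=0$ for $j>n+k$. For
$k<j\leq n+k$, the point $P^j(z)$ lies in $\RR_0$, and
\[ 2\pi is_j\equiv\ell(P^{j-1}(z))-\zeta(P^j(z))\pmod{2\pi id}. \]
The imaginary part of the right side has modulus at most
$F^{j-1}(C)+M$. As $d$ is large, \eqref{eqn:entries} follows. In
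particular, only finitely many addresses $\us$ can occur.

Write $z=h_{\us}(t)$. Then $t\geq F^{-(n+k)}(t_0)$, and $t$ is bounded
above independently of $P$ because $z\in D$. Let $P\to E$ along the
sequence from Lemma \ref{lem:admissible}, and pass to a subsequence on
which $\us$ is constant and $t$ converges. By Lemma \ref{lem:conv}, the
limit satisfies $\|\zeta_{\us}(t)\|\geq M/10-7\pi\geq M/20$.
\end{proof}

\section{Rays That Accumulate on Themselves}\label{sec:nonlanding}

We return to the dynamical plane of $E$. A long excursion can be used
to make a ray fold back along itself. There is no partition of the
plane to tell us where the fold will go, so we steer it by a counting
argument.

\begin{lem}[Folding Back]\label{lem:fold}
Let $\ur$ be eventually zero, and let $0<\tau<T$. For all large $n$,
there are an eventually zero address $\ur^n\in\XX(\tau,n-1)$ that
begins with $r_1\dots r_{n-1}$, and a number $t_n\in(0,\tau)$, such
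that as $n\to\infty$
\[ g_{\ur^n}\to g_{\ur}\text{ uniformly on }[\tau,\infty)
   \qquad\text{and}\qquad g_{\ur^n}(t_n)\to g_{\ur}(T). \]
\end{lem}
\begin{proof}
Choose $k$ with $F^{-k}(T)<\tau/2$. For large $n$, apply Theorem
\ref{thm:excursions} with $M:=F^n(T)$, and put $\ua:=0\us$. Then
$t^*_{\ua}\leq F^{n-k-1}(T)$. Put $t':=2t^*_{\ua}+c$. For large $n$, we
have $t'\leq F^{n-k}(T)<M-1$.

By \eqref{eqn:pullback}, there is a point with
$\|g_{\ua}(t)\|\geq M$. It lies outside the disk
$\Delta:=\{|z|<M\}$, and \eqref{eqn:asymp} shows that $t<t'$. On the
other hand, $g_{\ua}(t')\in\Delta$. So the ray contains a crosscut
$g_{\ua}([t^-,t^+])$ of $\Delta$ with $0<t^-<t'$ and $|t^+-M|<1$. This
crosscut divides $\overline\Delta$ into two closed Jordan domains. Let
$V$ be the one that omits $\kappa$. Its boundary consists of the
crosscut and an arc $\alpha\subset\partial\Delta$.

For $1\leq m\leq n$, consider the address $r_1\dots r_{n-1}m\ua$. Pull
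back $V$ along the corresponding rays. That is, let $V_1^m$ be the
component of $E^{-1}(V)$ that contains the preimage of the crosscut on
$g_{m\ua}$. As long as $i<n$ and $\kappa\notin V_i^m$, let $V_{i+1}^m$
be the component of $E^{-1}(V_i^m)$ that contains the next preimage of
the crosscut. The sets $V_1^m$ are pairwise disjoint. Hence, for each
$i$, those sets $V_i^m$ that are defined are pairwise disjoint, and at
most one of them contains $\kappa$. The steps $i=1,\dots,n-1$ therefore
rule out at most $n-1$ values of $m$. Choose a value for which $V_n^m$
is defined, and let $\ur^n$ be its address.

For large $n$, we have $\ur^n\in\XX(\tau,n-1)$, by the bound on
$t^*_{\ua}$ and because $m\leq n$. As $\ur$ is eventually zero, all
these addresses lie in one set $\XX(\tau,p)$. So Lemma \ref{lem:cont}
gives the uniform convergence. Put $t_n:=F^{-n}(t^-)<\tau$ and
$T_n:=F^{-n}(t^+)$. Then $T_n\to T$.

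For $0\leq j<n$, let $\alpha_j$ be the preimage of $\alpha$ in
$V^m_{n-j}$. One of its endpoints is
$w_j=g_{\sigma^j\ur^n}(F^j(T_n))$. The length of $\alpha_{n-1}$ is at
most $2\pi M/(M-|\kappa|)<7$. For $j\geq p$, the point $w_j$ is of the
form \eqref{eqn:far}. So, by downward induction, $\alpha_j$ lies in
$H$, and $\alpha_{j-1}$ is at least ten times shorter. Hence the length
of $\alpha_p$ tends to $0$ as $n\to\infty$. For each $j\leq p$, we have
$w_j\to g_{\sigma^j\ur}(F^j(T))\neq\kappa$, so the length of $\alpha_0$
tends to $0$ as well. The endpoints of $\alpha_0$ are $g_{\ur^n}(t_n)$
and $g_{\ur^n}(T_n)$, and the latter tends to $g_{\ur}(T)$.
\end{proof}

\begin{thm}\label{thm:precise}
Let $\omega$ be a finite word of integers. There are uncountably many
addresses $\ur$ such that $t_{\ur}=0$, the word $\omega$ occurs
infinitely often in $\ur$, and $g_{\ur}\subset L_{\ur}$.
\end{thm}
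\begin{proof}
Let $(T_j)_{j\geq1}$ be a sequence in which each positive rational
number occurs infinitely often, and let $(e_j)$ be any sequence with
values in $\{1,2\}$. We construct eventually zero addresses $\ur^j$ and
numbers $t_j>0$, starting from $\ur^0:=\zero$ and $t_0:=1$.

At stage $j$, put $\tau_j:=\frac12\min(T_j,t_{j-1},1/j)$. Let $n_j$ lie
beyond the last nonzero entry of $\ur^{j-1}$. Form the address that
consists of the first $n_j$ entries of $\ur^{j-1}$, followed by
$\omega e_j\zero$. We take $n_j$ so large that, for both possible
values of $e_j$, this address belongs to $\XX(\tau_j,n_j)$ and its ray
is within $2^{-j}$ of $g_{\ur^{j-1}}$ on $[\tau_j,\infty)$. This is
possible by Lemma \ref{lem:cont}. Now apply Lemma \ref{lem:fold} to
this address, with $\tau_j$, $T_j$ and a large $n$. We obtain
$\ur^j\in\XX(\tau_j,n_j)$, which begins with the same entries up to and
including $e_j$, and $t_j<\tau_j$ such that
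\[ |g_{\ur^j}-g_{\ur^{j-1}}|<2\cdot2^{-j}\text{ on }[\tau_j,\infty),
   \qquad|g_{\ur^j}(t_j)-g_{\ur^j}(T_j)|<2^{-j}. \]

The addresses $\ur^j$ converge entrywise to an address $\ur$ that
contains $\omega$ infinitely often. Both $\ur$ and all $\ur^i$ with
$i\geq j$ belong to $\XX(\tau_j,n_j)$. So $t_{\ur}=0$, and
$g_{\ur^j}\to g_{\ur}$ locally uniformly by Lemma \ref{lem:cont}. Since
$\tau_{j+1}<t_j<T_j$, the estimates above give
\[ |g_{\ur}(t_j)-g_{\ur}(T_j)|\leq5\cdot2^{-j}. \]
As $t_j\to0$, it follows that $g_{\ur}(T)\in L_{\ur}$ for every
rational $T>0$. The set $L_{\ur}$ is closed, so it contains the whole
ray. Finally, if two sequences $(e_j)$ first differ at $j$, then the
resulting addresses differ at the position where $e_j$ was inserted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\kappa$ escapes, apply \cite[Theorem 1.2]{R3}. Otherwise, apply
Theorem \ref{thm:precise}.
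\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:landing}]
The implication from (1) to (2) is proved in \cite{BDD,R2}, and (2)
clearly implies (3). If (1) fails, then the singular value is in the
Julia set, so (3) fails by Theorem \ref{thm:main}.
\end{proof}

\section{Indecomposability}\label{sec:topology}

In \cite{R3}, indecomposability is deduced from a theorem of Curry,
with the help of the itineraries that an accessible singular value
provides. We give a direct criterion that needs no itineraries.

\begin{lem}[A Criterion for Indecomposability]\label{lem:criterion}
Suppose that $t_{\ur}=0$ and $g_{\ur}\subset L_{\ur}$. Suppose also
that there is $W>0$ such that, for infinitely many $m$, the ray
$g_{\sigma^m\ur}$ lies in the strip $|\im z-2\pi r_{m+1}|\leq W$. Then
$L_{\ur}$ is an indecomposable continuum.
\end{lem}
\begin{proof}
The set $L_{\ur}$ is a continuum, and $g_{\ur}((0,\tau))$ is dense in
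it for every $\tau>0$. Let $K$ be a proper subcontinuum. We show that
$K$ is disjoint from $g_{\ur}((0,\tau))$ for some $\tau$. Then $K$ has
empty interior in $L_{\ur}$, which proves the lemma.

Suppose not. There are arbitrarily small $t$ with $g_{\ur}(t)\notin K$,
since $K$ is closed and proper. So we can find $t_1<t<t_2$ such that
$K$ contains $g_{\ur}(t)$, but neither $g_{\ur}(t_1)$ nor
$g_{\ur}(t_2)$. For large $m$ as in the hypothesis, consider the
rectangle
\[ S_m:=\{z:F^m(t_1)\leq\re z\leq F^m(t_2),\
           |\im z-2\pi r_{m+1}|\leq W+1\}. \]
By \eqref{eqn:asymp}, a point of $S_m$ with real part $F^m(x)$ is
within $W+2$ of $g_{\sigma^m\ur}(F^m(x))$.

Choose $p$ so large that $\ur\in\XX(t_1,p)$, and that the
$(W+2)$-neighborhoods of the corresponding points \eqref{eqn:far} lie
in $H$. The map $E^p$ is injective on the arc $g_{\ur}([t_1,t_2])$ and
has no critical points. So it has a univalent inverse branch $\chi$ on
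a neighborhood of the image of this arc. For large $m$, the map
\[ \psi_m:=\chi\circ\lambda_{r_{p+1}}\circ\dots\circ\lambda_{r_m} \]
is a univalent branch of $E^{-m}$ on $S_m$. It takes the points with
real part $F^m(x)$ to within $O(10^{-m})$ of $g_{\ur}(x)$, and
$g_{\ur}(t)$ is an interior point of $\psi_m(S_m)$.

The images of the vertical sides of $S_m$ shrink to $g_{\ur}(t_1)$ and
$g_{\ur}(t_2)$, so they miss $K$ for large $m$. The horizontal sides
miss the closure of $g_{\sigma^m\ur}$, so their images miss $L_{\ur}$.
As $K$ is connected, $K\subset\psi_m(S_m)$. Letting $m\to\infty$, we
get $K\subset g_{\ur}([t_1,t_2])$. But then $K$ is disjoint from
$g_{\ur}((0,t_1))$, contrary to our assumption.
\end{proof}

\begin{lem}[Bounded Winding]\label{lem:winding}
Suppose that two distinct periodic rays of $E$ land at the same point.
Then there are a finite word $\omega$ and $W>0$ such that
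$|\im\zeta_{\us}|\leq W$ on every ray whose address $\us$ begins with
$\omega$.
\end{lem}
\begin{proof}
Let the two addresses be $\ua<\ub$. The rays and their landing point
form a curve $\Gamma$ that cuts the plane into two components. It does
not contain $\kappa$, which is neither escaping nor periodic. Let $V$
be the component that omits $\kappa$. Rays with addresses strictly
between $\ua$ and $\ub$ lie in one component, and all remaining rays
other than $g_{\ua}$ and $g_{\ub}$ lie in the other. So there is a word
$\omega$ such that all rays whose addresses begin with $\omega$ lie
in $V$.

Take a branch of $\log(z-\kappa)$ on $\overline V$. By
\eqref{eqn:asymp}, the image of $\Gamma$ lies in some half-strip $B_Y$.
The image of $V$ is one of the two sides of this curve. Since $\exp$ is
injective on it, it is the side contained in $B_Y$. So $\im\zeta_{\us}$
varies by at most $2Y$ along any ray in $V$, and we can take $W=2Y$.
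\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indec}]
As before, we may assume that $\kappa$ does not escape. Then all fixed
rays land \cite{R1}. By the separation theorem of Benini and Fagella
\cite{BF}, each region into which the fixed rays cut the plane contains
an invariant parabolic basin or a fixed point at which no fixed ray
lands. Since $\kappa\in J(E)$, there is no parabolic basin, so such a
fixed point exists. By hypothesis, a periodic ray lands there. This ray
and its image are distinct and have the same landing point.

Let $\omega$ and $W$ be as in Lemma \ref{lem:winding}, and let $\ur$ be
any of the addresses from Theorem \ref{thm:precise}. For infinitely
many $m$, the address $\sigma^{m+1}\ur$ begins with $\omega$. By
\eqref{eqn:pullback}, the ray $g_{\sigma^m\ur}$ then lies in the strip
$|\im z-2\pi r_{m+1}|\leq W$. So Lemma \ref{lem:criterion} applies.
\end{proof}

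The hypothesis on fixed points was used only to obtain the conclusion
of Lemma \ref{lem:winding}. We end with two questions.
\begin{enumerate}
\item Does the conclusion of Lemma \ref{lem:winding} hold for maps with
 a Siegel or Cremer fixed point? If it holds for all $\kappa$, then so
 does the conclusion of Theorem \ref{thm:indec} whenever
 $\kappa\in J(\Ek)$.
\item Our construction does not bound the entries of $\ur$. For which
 parameters is there a ray with a bounded address that accumulates on
 itself?
\end{enumerate}

\begin{thebibliography}{DJM}

\bibitem[BF]{BF} A.~M. Benini and N.~Fagella, \emph{A separation
theorem for entire transcendental maps}, Proc. Lond. Math. Soc. (3)
\textbf{110} (2015), 291--324.

\bibitem[BL]{BL} A.~M. Benini and M.~Lyubich, \emph{Repelling periodic
points and landing of rays for post-singularly bounded exponential
maps}, Ann. Inst. Fourier \textbf{64} (2014), 1493--1520.

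\bibitem[BDD]{BDD} R.~Bhattacharjee, R.~L. Devaney, R.~E.~L. Deville,
K.~Josi\'c and M.~Moreno-Rocha, \emph{Accessible points in the Julia
sets of stable exponentials}, Discrete Contin. Dyn. Syst. Ser. B
\textbf{1} (2001), 299--318.

\bibitem[BCO]{BCO} A.~Blokh, C.~Curry and L.~Oversteegen, \emph{Locally
connected models for Julia sets}, Adv. Math. \textbf{226} (2011),
1621--1661.

\bibitem[BDH]{BDH} C.~Bodel\'on, R.~L. Devaney, M.~Hayes, G.~Roberts,
L.~R. Goldberg and J.~H. Hubbard, \emph{Dynamical convergence of
polynomials to the exponential}, J. Differ. Equations Appl. \textbf{6}
(2000), 275--307.

\bibitem[D]{D} R.~L. Devaney, \emph{Knaster-like continua and complex
dynamics}, Ergodic Theory Dynam. Systems \textbf{13} (1993), 627--634.

\bibitem[DJ]{DJ} R.~L. Devaney and X.~Jarque, \emph{Indecomposable
continua in exponential dynamics}, Conform. Geom. Dyn. \textbf{6}
(2002), 1--12.

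\bibitem[DJM]{DJM} R.~L. Devaney, X.~Jarque and M.~Moreno Rocha,
\emph{Indecomposable continua and Misiurewicz points in exponential
dynamics}, Internat. J. Bifur. Chaos \textbf{15} (2005), 3281--3293.

\bibitem[FZ]{FZ} J.~Fu and G.~Zhang, \emph{On the accumulation sets of
exponential rays}, Ergodic Theory Dynam. Systems \textbf{39} (2019),
370--391.

\bibitem[GM]{GM} L.~R. Goldberg and J.~Milnor, \emph{Fixed points of
polynomial maps. Part II. Fixed point portraits}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{26} (1993), 51--98.

\bibitem[HOP]{HOP} J.~Horbaczewska, R.~Opoka and \L.~Pawelec,
\emph{Dimension of the accumulation set of any hair for the exponential
map}, arXiv:2608.16445.

\bibitem[K1]{K1} J.~Kiwi, \emph{Rational rays and critical portraits of
complex polynomials}, Ph.D. thesis, Stony Brook IMS Preprint 1997/15,
arXiv:math/9710212.

\bibitem[K2]{K2} J.~Kiwi, \emph{$\R$eal laminations and the topological
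dynamics of complex polynomials}, Adv. Math. \textbf{184} (2004),
207--267.

\bibitem[LS]{LS} E.~Lau and D.~Schleicher, \emph{Internal addresses in
the Mandelbrot set and irreducibility of polynomials}, Stony Brook IMS
Preprint 1994/19.

\bibitem[O]{O} R.~Opoka, \emph{Indecomposable continua for unbounded
itineraries of exponential maps}, arXiv:2407.13859.

\bibitem[PZ]{PZ} \L.~Pawelec and A.~Zdunik, \emph{Indecomposable
continua in exponential dynamics -- Hausdorff dimension},
arXiv:1405.7784.

\bibitem[R1]{R1} L.~Rempe, \emph{A landing theorem for periodic rays of
exponential maps}, Proc. Amer. Math. Soc. \textbf{134} (2006),
2639--2648.

\bibitem[R2]{R2} L.~Rempe, \emph{Topological dynamics of exponential
maps on their escaping sets}, Ergodic Theory Dynam. Systems \textbf{26}
(2006), 1939--1975.

\bibitem[R3]{R3} L.~Rempe, \emph{On nonlanding dynamic rays of
exponential maps}, Ann. Acad. Sci. Fenn. Math. \textbf{32} (2007),
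353--369, arXiv:math/0511588.

\bibitem[RS]{RS} L.~Rempe and D.~Schleicher, \emph{Bifurcations in the
space of exponential maps}, Invent. Math. \textbf{175} (2009),
103--135.

\bibitem[SZ]{SZ} D.~Schleicher and J.~Zimmer, \emph{Escaping points of
exponential maps}, J. London Math. Soc. (2) \textbf{67} (2003),
380--400.

\end{thebibliography}

\end{document}
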